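\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathbb T}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\R}{\mathsf R}
\newcommand{\Det}{\text{--}\mathsf{Det}}
\newcommand{\Sep}{\text{--\textsc{Separation}}}
\newcommand{\PCA}{\Pi^1_1\text{--}\mathsf{CA}_0}
\newcommand{\ck}{\omega_1^{\mathsf{CK}}}

\title{The Exact Strength of Determinacy\\ in Higher-Order Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
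We determine the strength of determinacy for $\eta$-fold differences of $\Sigma^0_{1+\gamma+2}$ sets, for all recursive ordinals $\gamma\geq0$ and $\eta\geq1$. It is equivalent to the existence of a level of $L$ satisfying an explicit iterated reflection principle, and the least such level is where the winning strategies appear. As a consequence, the saving of one level of Separation described by Aguilera and Kouptchinsky occurs when $\gamma$ is a successor, and does not occur when $\gamma$ is a limit.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a Gale--Stewart game, two players take turns choosing natural numbers, and Player~I wins if the resulting sequence lies in a prescribed set. Martin \cite{Ma75} proved that one of the players has a winning strategy whenever this set is Borel. Friedman \cite{Fr} had already shown that any proof must iterate the power set operation, more often as the Borel rank grows. We ask exactly how much set theory is needed at a given level.

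Write $(\Sigma^0_\tau)_\eta$ for the class of $\eta$-fold differences of $\Sigma^0_\tau$ sets. Let $\KP^\gamma$ be Kripke--Platek set theory with the axioms that $\gamma$ is wellordered and $\mathcal P^\gamma(\mathbb N)$ exists. Let $\KP^\gamma_m$ be its extension by $\Sigma_m$--\textsc{Collection} and $\Delta_m$--\textsc{Separation}. The following bounds are in the literature.

\begin{theorem}[Montalb\'an and Shore \cite{MS}]
For $1\le n<\omega$, the principle $(\Sigma^0_3)_n\Det$ is provable in $\KP+\Sigma_{n+1}\Sep$, but not in $\KP^0_{n+1}$.
\end{theorem}

\begin{theorem}[as stated by Aguilera and Kouptchinsky {\cite[Theorem 1.3]{AK}}]\label{AK}
For $1\le n<\omega$ and $1\le\gamma<\ck$,
\begin{enumerate}
\item $\KP^\gamma+\Sigma_n\Sep\vdash(\Sigma^0_{1+\gamma+2})_n\Det$;
\item $\KP^\gamma_n\nvdash(\Sigma^0_{1+\gamma+2})_n\Det$.
\end{enumerate}
\end{theorem}

These bounds do not give the exact strength (see \cite{MSCons,AK}), and \cite{AK} leaves open the strength of the transfinite levels of the difference hierarchy. Exact answers are known for $\eta=1$ in two cases. For $\Sigma^0_3$, Welch \cite{We11,We15} located the winning strategies in $L$ using infinite nestings, and Hachtman \cite{HaMI} gave an equivalent in terms of monotone induction. For successor $\gamma$, Hachtman \cite{Ha} characterized $\Sigma^0_{1+\gamma+2}\Det$ by a principle of $\Pi_1$ reflection to admissible sets. Aguilera and Welch \cite{AW} study finite differences of $\Sigma^0_3$ sets by means of $\Sigma_n$-nestings. Our theorem includes that case, but we have not compared our ordinals with theirs and claim no priority for it.

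We give an exact answer for all $\gamma$ and $\eta$. For limit ordinals $\zeta<\alpha$, write $\zeta\prec_k\alpha$ if $L_\zeta\prec_{\Sigma_k}L_\alpha$. Write $\aleph_\gamma^c$ for the $\aleph_\gamma$ of $L_c$, when it exists.

\begin{definition}\label{defrefl}
Let $k<\omega$ and $\eta\geq1$. A limit ordinal $\alpha$ is \emph{$(k,\eta)$-reflecting} if, for every $\xi<\eta$ and every $\Pi_{k+2}$ statement $\pi(p)$ true in $L_\alpha$, there is $\zeta\prec_k\alpha$ such that $p\in L_\zeta$, $L_\zeta\models\pi(p)$, and
\begin{enumerate}
\item if $\xi\geq1$, then $\zeta$ is $(k+1,\xi)$-reflecting;
\item if $\xi=0$, then $\zeta\prec_{k+2}s\prec_k\alpha$ for some $s$.
\end{enumerate}
By convention, \emph{$(0,0)$-reflecting} means admissible.
\end{definition}

\begin{definition}
An ordinal $\zeta$ \emph{$\xi$-reflects} $(\pi,Q)$ if $\zeta$ is $(0,\xi)$-reflecting, $\bar\kappa=\aleph^\zeta_\gamma$ exists, $Q\cap L_{\bar\kappa}\in L_\zeta$, and $L_\zeta\models\pi(\bar\kappa,Q\cap L_{\bar\kappa})$.

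For a limit ordinal $\alpha$, we say that $L_\alpha$ \emph{satisfies} $\R^\gamma_\eta$ if $\kappa=\aleph_\gamma^\alpha$ exists and the following holds.
\begin{enumerate}
\item If $\gamma$ is zero or a limit: $\alpha$ is $(0,\eta)$-reflecting.
\item If $\gamma$ is a successor: whenever $\xi<\eta$, $Q\in L_\alpha$ is a subset of $L_\kappa$, and $\pi(\kappa,Q)$ is a $\Pi_1$ statement true in $L_\alpha$, some $\zeta<\kappa$ $\xi$-reflects $(\pi,Q)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $\gamma\geq0$ and $\eta\geq1$ be recursive ordinals. Over $\PCA$, with $\gamma$ and $\eta$ assumed wellordered, the following are equivalent:
\begin{enumerate}
\item $(\Sigma^0_{1+\gamma+2})_\eta\Det$;
\item some countable level of $L$ satisfies $\R^\gamma_\eta$.
\end{enumerate}
Moreover, if $L_{\theta}$ is the least such level, then every $(\Sigma^0_{1+\gamma+2})_\eta$ game has a winning strategy in $L_{\theta+1}$, and one of these games has none in $L_\theta$.
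\end{theorem}

We denote this least ordinal by $\theta^\gamma_\eta$. It is strictly increasing in $\eta$ (Corollary~\ref{strict}). For finite differences we obtain the following bounds.

\begin{corollary}\label{bounds}
Let $1\le n<\omega$ and $\gamma<\ck$. Put $m=n$ if $\gamma$ is a successor, and $m=n+1$ otherwise. Then
\begin{enumerate}
\item $\KP^\gamma+\Sigma_m\Sep\vdash(\Sigma^0_{1+\gamma+2})_n\Det$;
\item $\KP^\gamma_m\nvdash(\Sigma^0_{1+\gamma+2})_n\Det$.
\end{enumerate}
\end{corollary}

For successor $\gamma$ this agrees with Theorem~\ref{AK}. For limit $\gamma$ it strengthens clause (2) and \emph{refutes clause (1)}, since $\KP^\gamma_{n+1}$ proves $\Sigma_n$--\textsc{Separation}. The argument in \cite{AK} treats ``Player I wins this subtree of the unravelled game'' as a bounded statement. We arrange this for successor $\gamma$ by using a covering in which the strategies of Player~I are small. Nothing of the kind is possible at limits.

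The lower bound is proved in \S\ref{lower} with a Friedman-style game. It uses the comparison of models from \cite{MS,AK} and Welch's method of finding descending sequences. The new feature is that the players take turns exhibiting failures of reflection, with decreasing ordinal indices. The upper bound, in \S\ref{upper}, reworks Martin's proof of $\Delta^0_4$ determinacy \cite{MaBook,MS}, which extends that of Davis \cite{Da}. Each layer of that proof is carried out in a smaller level of $L$, supplied by reflection. The successor form of $\R^\gamma_\eta$ is modelled on Hachtman's principle.

The classes $\Sigma^0_{1+\gamma+2}$ comprise all Borel levels from $\Sigma^0_3$ on, except $\Sigma^0_\lambda$ and $\Sigma^0_{\lambda+1}$ for limit $\lambda$. We do not treat those levels.

\section{Preliminaries}\label{prelim}

Fix recursive presentations of $\gamma$ and $\eta$, and put $\rho=1+\gamma$. The opponent of a player $J$ is denoted by $\bar J$.

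\subsection{The difference hierarchy}

A $(\Sigma^0_{\rho+2})_\eta$ game is given by a uniformly $\Sigma^0_{\rho+2}$ sequence $(P_\xi)_{\xi<\eta}$. For $\xi\le\eta$, let $w(\xi)=\II$ if $\xi$ and $\eta$ have the same parity, and $w(\xi)=\I$ otherwise. The winner of a play $x$ is $w(\xi)$, where $\xi$ is least with $x\in P_\xi$, and $\xi=\eta$ if there is none. The dual class gives an equivalent determinacy principle.

\begin{lemma}\label{process}
Suppose each $x$ determines a finite sequence $\eta=\xi_0>\dots>\xi_r$, and that ``$\xi_i$ is defined and equals $\xi$'' is uniformly $\Sigma^0_{\rho+2}$. Then the game which $\I$ wins when $r$ is odd is a $(\Sigma^0_{\rho+2})_\eta$ game.
\end{lemma}
\begin{proof}
Let $\xi_i'$ be whichever of $\xi_i$ and $\xi_i+1$ has the parity of $\eta+i$. Then $\eta=\xi'_0>\dots>\xi_r'$. Put $x\in P_\xi$ if $\xi=\xi_i'$ for some $i\geq1$.
\end{proof}

\subsection{Levels of $L$}

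A limit ordinal $\alpha$ is \emph{$k$-closed} if it is a limit of admissible ordinals and a limit of ordinals $\zeta\prec_k\alpha$. We read $(-1)$-closed as $0$-closed. A level is \emph{pointwise definable from $Y$} if each of its elements is definable in it with parameters from $Y$. Besides condensation and GCH, we use these standard facts \cite{De,Je}.

\begin{enumerate}[(L1)]
\item Let $\kappa=\aleph^c_\gamma$. Then $\kappa=\aleph_\gamma^d$ whenever $\kappa<d\le c$. The set $L_\kappa$ includes $L_c\cap V_{\omega+\gamma}$, and contains every set in $L_c$ which is a subset of one of its elements. If $\gamma\geq1$, then $\kappa$ is a limit of admissibles.
\item If a subset of an infinite ordinal $\lambda<c$ is definable over $L_c$ but is not in $L_c$, then $L_c$ is pointwise definable from $L_{\lambda+1}$.
\item If $\zeta\prec_1s$, then $\zeta$ is admissible. If $\zeta\prec_{k+2}s$, then $\zeta$ is $\Sigma_{k+2}$-admissible, and both $\zeta$ and $s$ are $k$-closed.
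\end{enumerate}

The next lemma is a variant of a construction of S.~Friedman \cite{SF}; see also \cite{We26}.

\begin{lemma}\label{skolem}
For each $k\geq1$ there is a $\Sigma_k$ formula which defines a partial function $h_k$ in every limit level, with the following property. If $s$ is a limit, $\kappa$ is the largest cardinal of $L_s$, and $p\in L_s$, then
\[H^s_k(p)=\{h_k(\kappa,u,p):u\in L_\kappa\},\]
computed in $L_s$, is a level $L_\zeta$ with $\kappa,p\in L_\zeta$ and $\zeta\preceq_ks$.
\end{lemma}
\begin{proof}
It suffices that $H^s_k(p)$ meet every nonempty set which is $\Sigma_k$-definable from $\kappa$, $p$ and elements of $L_\kappa$. It is then $\Sigma_k$-elementary, and it is transitive because all sets have size at most $\kappa$. For $k=1$ use the usual Skolem function.

Given $h_k$, let $Z$ consist of $\kappa$ and all $\nu\prec_ks$ with $\kappa,p\in L_\nu$. Every $y\in L_s$ lies in $H^s_k(\langle\nu,p\rangle)$ for some $\nu\in Z$: take the largest $\nu\in Z$ with $y\notin L_\nu$, or $\kappa$ if there is none. For $\psi\in\Pi_k$ and $u,v\in L_\kappa$, find the least $\nu\in Z$ such that $y=h_k(\kappa,u,\langle\nu,p\rangle)$ is defined and satisfies $\psi(y,\kappa,v,p)$. Let $h_{k+1}(\kappa,\langle\psi,u,v\rangle,p)$ be the first coordinate of this $y$. The minimality of $\nu$ can be checked in $L_\nu$, so the definition is $\Sigma_{k+1}$.
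\end{proof}

\begin{remark}\label{transfer}
Suppose $L_s$ is a level of an illfounded model, with $\kappa$ and $p$ standard. Suppose every $\Sigma_k$ statement about $\kappa$, $p$ and elements of $L_\kappa$ that holds in $L_s$ also holds in some fixed wellfounded limit level. Then $H^s_k(p)$ is wellfounded, because the statements $h_k(\kappa,u,p)\in h_k(\kappa,v,p)$ are among those preserved.
\end{remark}

\subsection{Reflection}

Put $m=\eta$ if $\gamma$ is a successor, and $m=\eta+1$ otherwise.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For $\xi\geq1$, being $(k,\xi)$-reflecting is expressed over admissible levels by a $\Pi_{k+3}$ formula in $\xi$. It implies being $(k+1)$-closed.
\item Let $\gamma$ be a successor, $\beta$ admissible, $\kappa=\aleph_\gamma^\beta$, and $Q\subseteq L_\kappa$. If some $\zeta<\beta$ $\xi$-reflects $(\pi,Q)$, then some $\zeta<\kappa$ does.
\item If $\aleph_\gamma^\alpha$ exists and $\alpha$ is $j$-closed for every finite $j\le m$, then some level below $\alpha$ satisfies $\R^\gamma_\eta$.
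\end{enumerate}
\end{lemma}
\begin{proof}
(1) The notion is defined by primitive recursion on the ordinal, and counting quantifiers gives the first claim. The statement ``no level containing $p$ is $\Sigma_{k+1}$-elementary in the universe'' is $\Pi_{k+2}$. If it held in a $(k,\xi)$-reflecting level, it would hold in $L_\zeta$ and $L_s$ for some $\zeta\prec_{k+2}s$ with $p\in L_\zeta$. But $L_\zeta$ refutes it in $L_s$.

(2) If $\zeta>\kappa$, work in $L_\beta$ and collapse an elementary submodel of $L_\zeta$ of size less than $\kappa$ which contains $Q$ and $\xi$ and has transitive intersection with $L_\kappa$.

(3) We show by induction on $\xi\geq1$ that if $\alpha$ is $j$-closed for all finite $j\le k+\xi+1$, then $\alpha$ is $(k,\xi)$-reflecting. For the index $0$ in Definition~\ref{defrefl}, use $\zeta\prec_{k+2}s\prec_{k+2}\alpha$. For an index $1\le\xi'<\xi$, use $\zeta\prec_{k+3}\alpha$, which is $(k+1,\xi')$-reflecting by induction and (1).

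If $\gamma$ is zero or a limit, it follows that every sufficiently large $\zeta\prec_2\alpha$ satisfies $\R^\gamma_\eta$. If $\gamma$ is a successor and $\xi<\eta$, a true $\Pi_1$ statement $\pi(\kappa,Q)$ is $\xi$-reflected by any sufficiently large $\zeta\prec_2\alpha$ (or $\zeta\prec_1\alpha$, if $\xi=0$). By (2), $L_\alpha$ satisfies $\R^\gamma_\eta$. Hence so does $L_\zeta$, for any $\zeta\prec_1\alpha$ above $\kappa$.
\end{proof}

\begin{lemma}\label{star}
If no level below $\alpha$ satisfies $\R^\gamma_\eta$, then the following holds for all $c<\alpha$:
\begin{equation}\tag{$\star$}
\text{if $\kappa=\aleph_\gamma^c$ exists, then $L_c$ is pointwise definable from $L_\kappa$.}
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $c$; the successor step is immediate. If $c$ is a limit, the elements definable from $L_\kappa$ form an elementary submodel containing $\kappa$. It is transitive by the induction hypothesis, so it is some $L_{\bar c}$. If $\bar c<c$, then $\bar c$ is $j$-closed for all $j$, contrary to Lemma~\ref{basic}(3).
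\end{proof}

Note that $(\star)$ makes $\aleph_\gamma$ the largest cardinal of any limit level in which it exists.

\section{Reflection from Determinacy}\label{lower}

\begin{theorem}\label{lowerthm}
There is a $(\Sigma^0_{\rho+2})_\eta$ game $G$ with the following property. Suppose $\alpha_0>\ck$ is admissible and $L_{\alpha_0}$ contains a winning strategy for $G$. Then $\R^\gamma_\eta$ holds in some level below the first primitive recursively closed ordinal above $\alpha_0$.
\end{theorem}

\subsection{The models}

Let $T_0$ consist of $V=L$, closure under primitive recursive set functions, full Foundation, the assertion that $\gamma$ and $\eta$ are isomorphic to ordinals, the facts about levels in \S\ref{prelim}, and $(\star)$ for all $c$. Each player $J$ plays, one sentence at a time, a complete consistent extension $T_J$ of $T_0$. This determines a pointwise definable model $\M_J$, whose elementary diagram is recursive in the play. There are two preliminary rules, both $\Delta^0_3$.

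\begin{enumerate}[(R1)]
\item Player I loses unless $T_\I$ is such a theory and $\M_\I$ is an $\omega$-model. If he meets this requirement, it is imposed on II.
\item Next, I wins if $T_\I=T_\II$ or if $T_\II$ is the theory of a level of $\M_\I$. Failing that, II wins if $T_\I$ is the theory of a level of $\M_\II$.
\end{enumerate}

The remaining plays are decided by a series of tests. These are defined for all plays, but we analyse them only in the following \emph{main situation}.

\begin{itemize}
\item One player, called \emph{honest}, has the model $\M=L_\alpha$. Here $\alpha$ is the first primitive recursively closed ordinal above an admissible $\alpha_0>\ck$, the level $L_{\alpha_0}$ is pointwise definable, and no level below $\alpha$ satisfies $\R^\gamma_\eta$.
\item The other player, the \emph{cheater}, has an illfounded model $\N$ whose wellfounded ordinals have order type $\beta\le\alpha_0$.
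\end{itemize}

We identify the union of the wellfounded levels of $\N$ with $L_\beta$, and call its elements \emph{standard}. Foundation in $\N$ gives \emph{overspill}: a definable set of ordinals which is unbounded in $\beta$ has arbitrarily small nonstandard members, and one with no standard members has a nonstandard lower bound. It also implies that $\beta$ is admissible.

\subsection{Comparing the models}

Fix a player $J$, and write $M=\M_J$ and $M'=\M_{\bar J}$. A \emph{code} for a set $y$ is a relation isomorphic to $\in$ on the transitive closure of $\{y\}$. We use flat pairs, so that a relation on $V_{\omega+\delta}$ is a subset of $V_{\omega+\delta}$.

Let $X\in M$ and $X'\in M'$ be transitive sets of rank at most $\omega+\gamma$ which include $V_\omega$. For $\delta\le\gamma$ define a relation $\equiv_\delta$ between $X\cap V_{\omega+\delta}$ and $X'\cap V_{\omega+\delta}$. It is equality of hereditarily finite sets for $\delta=0$, it is the union of the earlier relations at limits, and
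\[u\equiv_{\delta+1}u'\iff\forall v,v'\,\big(v\equiv_\delta v'\to(v\in u\leftrightarrow v'\in u')\big).\]
Thus $\equiv_\delta$ is uniformly $\Sigma^0_{1+\delta}$ in the play. Given a limit ordinal $\kappa$ of $M$, write $y\sim y'$ if $y\in L_\kappa^M$ and there are $u\equiv_\gamma u'$ such that $u$ codes $y$ in $M$ and $u'$ codes $y'$ in $M'$. This relation is $\Sigma^0_\rho$.

We call $(\kappa,X,X')$ a \emph{base} for $J$ if $\equiv_\delta$ is total and onto for every $\delta<\gamma$, and $\sim$ is total on $L_\kappa^M$. This is a $\Pi^0_{\rho+1}$ condition. Given a base, induction on $\delta\le\gamma$ shows that $u\equiv_\delta u'$ holds exactly when $u$ and $u'$ have the same transitive collapse.

\begin{lemma}\label{base}
\begin{enumerate}
\item For any base of the cheater, $\kappa<\beta$ and $\sim$ is the identity on $L_\kappa$.
\item The honest player has a base for which $\sim$ is the identity on $L_\kappa$ in each of these cases:
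\begin{enumerate}
\item $\kappa=\aleph_\gamma^\beta$;
\item $\gamma=\delta+1$, $\aleph_\delta^\beta$ is the largest cardinal of $L_\beta$, and $\kappa=\beta$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $y\sim y'$, the transitive closures of $\{y\}$ and $\{y'\}$ are isomorphic, and the latter is wellfounded.

(2) Let $X=L_\kappa\cap V_{\omega+\gamma}$, which contains a code for each element of $L_\kappa$. In case (a) let $X'=X$. In case (b), overspill gives a nonstandard $a$ with $L_a\cap V_{\omega+\delta}=L_\beta\cap V_{\omega+\delta}$. Let $X'=L_a\cap V_{\omega+\gamma}$.
\end{proof}

Fix a base. For ordinals $c\geq\kappa$ of $M$ and $c'$ of $M'$, write $c\hookrightarrow c'$ if, whenever $y\sim y'$, we have $y'\in L_{c'}$ and $(L_c,y)$ is elementarily equivalent to $(L_{c'},y')$. This is $\Pi^0_\rho$. Elements of $L_c$ and $L_{c'}$ are then \emph{counterparts} if they are defined by the same formula from $\sim$-related parameters. If $L_c$ is pointwise definable from $L_\kappa$, passing to counterparts is an elementary embedding.

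Call $c$ \emph{free} if there is no $c'$ with $c\hookrightarrow c'$. This is $\Pi^0_{\rho+1}$.

\begin{lemma}\label{free}
\begin{enumerate}
\item For a base of the cheater, an ordinal $c$ with $c=\kappa$ or $\aleph_\gamma^c=\kappa$ is free if and only if it is nonstandard.
\item For the bases of Lemma~\ref{base}(2), no $c<\beta$ is free. If $c\geq\beta$ and $L_c$ is pointwise definable from $L_\nu$, where $\nu\le\kappa$ and $\nu<\beta$, then $c$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
Standard ordinals $c\geq\kappa$ satisfy $c\hookrightarrow c$. In (1), if $c\hookrightarrow c'$, then $L_c$ embeds into a wellfounded level by $(\star)$. In (2), if $c\hookrightarrow c'$, then $\N$ can form and collapse the set of elements of $L_{c'}$ definable from $L_\nu$. The result is a wellfounded level of height $c\geq\beta$, which is impossible.
\end{proof}

\subsection{The tests}

We define three kinds of condition on a player $J$.

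\medskip\noindent
$(\mathrm D)$. Some nonempty set of ordinals of $M'$, which is $\Sigma^0_\rho$ in the play, has no least element.

\medskip\noindent
$(\mathrm C_{k,\xi})$, for $k,\xi\geq1$. There are a base for which $\sim$ is onto a level $L_{\kappa'}$ of $M'$, limit ordinals $b\in M$ and $b'\in M'$, a $\Pi_{k+1}$ formula $\pi$, and $p\approx p'$, such that:
\begin{enumerate}[(a)]
\item $\aleph_\gamma^b=\kappa$, $b$ is free, and $L_b\models\pi(p)$;
\item whenever $y\approx y'$, we have $y'\in L_{b'}$, and each $\Sigma_k$ formula true of $y$ in $L_b$ is true of $y'$ in $L_{b'}$;
\item in $M'$ there is no $(k,\xi)$-reflecting $\zeta\preceq_{k-1}b'$ with $p'\in L_\zeta$ and $L_\zeta\models\pi(p')$.
\end{enumerate}
Here $y\approx y'$ means that $y$ and $y'$ are counterparts under some $c\hookrightarrow c'$ with $\kappa<c\le b$ and $\aleph_\gamma^{c'}=\kappa'$. This relation is $\Sigma^0_{\rho+1}$.

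\medskip\noindent
$(\mathrm C_{0,\xi})$, for successor $\gamma$ and $\xi\geq0$. There are a base and a free ordinal $b$, with $b=\kappa$ or $\aleph_\gamma^b=\kappa$, such that one of the following holds.
\begin{enumerate}[(i)]
\item $b=\kappa$, or $b=c+1$ where $c$ is not free.
\item There are $c\hookrightarrow c'$ with $\kappa<c<b$, a set $Q\subseteq L_\kappa$ in $L_c$ with counterpart $Q'$, a $\Pi_1$ formula $\pi$ with $L_b\models\pi(\kappa,Q)$, and an ordinal $b'\in M'$, such that:
\begin{itemize}
\item $L_{b'}$ includes the range of $\sim$, and there is no $d$ with $d\hookrightarrow b'$;
\item in $M'$, no $\zeta\le b'$ $\xi$-reflects $(\pi,Q')$.
\end{itemize}
\end{enumerate}

Each condition asserts that some integer parameters have a $\Pi^0_{\rho+1}$ property, uniformly in $k$ and $\xi$. For $(\mathrm D)$, the parameter is an index for the set. We regard $(\mathrm C_{k,0})$ as false for $k\geq1$.

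In the main situation the cheater cannot satisfy $(\mathrm D)$. The other conditions force the following statement on him:
\begin{equation}\tag{$\ast_{k,\xi}$}
\begin{gathered}
\text{$\beta\prec_ka$ and $\aleph_\gamma^a<\beta$ for some nonstandard limit $a$,}\\
\text{and $\beta$ is not $(k,\xi)$-reflecting.}
\end{gathered}
\end{equation}

\begin{lemma}\label{sound}
If the cheater satisfies $(\mathrm C_{k,\xi})$, then $(\ast_{k,\xi})$ holds. In particular, $\xi\geq1$.
\end{lemma}
\begin{proof}
By Lemmas \ref{base} and \ref{free}, $\kappa$ is standard, $\sim$ is the identity on $L_\kappa$, and $b$ is nonstandard.

Let $k\geq1$. Then $\kappa'=\kappa$. By $(\star)$ in both models, each embedding in the definition of $\approx$ is an isomorphism, so $\approx$ is the identity on $L_\beta$. By (b) and Remark~\ref{transfer}, $H^b_k(q)$ is a standard level for every $q\in L_\beta$. So $\beta$ is a limit of ordinals $\zeta\prec_kb$, and hence $\beta\prec_kb$. Therefore $L_\beta\models\pi(p)$, and (b) gives $\beta\preceq_{k-1}b'$. By (c), $\beta$ is not $(k,\xi)$-reflecting.

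Let $k=0$. Alternative (i) would make $b$ standard, so (ii) holds. Then $c$ is standard, $Q\in L_\beta$, $Q'\cap L_\kappa=Q$, and $L_\beta\models\pi(\kappa,Q)$. Also $b'\geq\beta$, for otherwise $b'\hookrightarrow b'$. If $\beta$ were $(0,\xi)$-reflecting, it would $\xi$-reflect $(\pi,Q')$, contrary to (ii). Take for $a$ any nonstandard limit below $b$. Finally, $\xi\neq0$ because $\beta$ is admissible.
\end{proof}

\begin{lemma}\label{step}
If $(\ast_{k,\xi})$ holds and $\xi\geq1$, then the honest player satisfies either $(\mathrm D)$ or $(\mathrm C_{k+1,\xi'})$ for some $1\le\xi'<\xi$.
\end{lemma}
\begin{proof}
Let $\kappa=\aleph_\gamma^a=\aleph_\gamma^\beta$, and use the base of Lemma~\ref{base}(2a). Let $\xi'<\xi$ and $\pi(p)$ witness that $\beta$ is not $(k,\xi)$-reflecting. Define in $\N$
\[C=\{s\prec_ka:\kappa,p\in L_s\}.\]
This set is closed below $a$ and unbounded in $\beta$. (For $k\geq1$, note that $H_k^a(q)\subseteq L_\beta$ for standard $q$.) Standard members $s$ of $C$ satisfy $s\prec_k\beta$, and nonstandard members satisfy $\beta\prec_ks$.

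Suppose $\xi'\geq1$. No standard $\zeta\in C$ is $(k+1,\xi')$-reflecting with $L_\zeta\models\pi(p)$. By overspill, there is a nonstandard $b'\in C$ below all such $\zeta$. Take $b=\beta$, which is free by $(\star)$ and Lemma~\ref{free}(2). As before, $\approx$ is the identity on $L_\beta$, and $\Sigma_{k+1}$ statements persist from $L_\beta$ to $L_{b'}$. Thus $(\mathrm C_{k+1,\xi'})$ holds.

Suppose $\xi'=0$. By overspill there is a nonstandard $s_0\in C$ such that no $s\le s_0$ in $C$ has a $\zeta\prec_{k+2}s$ with $p\in L_\zeta$ and $L_\zeta\models\pi(p)$. For $s,s'\in C$, write $s\to s'$ if there are $\psi\in\Pi_{k+1}$, $u\in L_\kappa$ and $y\in L_s$ such that
\[L_s\models\psi(y,u,\kappa,p),\qquad L_\beta\models\neg\exists y\,\psi(y,u,\kappa,p),\]
and $s'$ is the largest member of $C$ with $y\notin L_{s'}$. We evaluate $L_\beta$ in $\M$ and match the two copies of $u$ by $\sim$. So $\to$ is $\Sigma^0_\rho$ in the play, and so is the set $W$ of ordinals reachable from $s_0$ in finitely many steps.

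If $s$ is nonstandard and $s\to s'$, then $y\notin L_\beta$, since $\Pi_{k+1}$ statements persist from $L_s$ down to $L_\beta$. So $s'$ is nonstandard, and $s'<s$. It remains to show that each nonstandard $s\le s_0$ in $C$ has some $s'$ with $s\to s'$.

If not, every $\Sigma_{k+2}$ statement about $\kappa$, $p$ and elements of $L_\kappa$ which is true in $L_s$ is true in $L_\beta$. By Remark~\ref{transfer}, $H^s_{k+2}(p)=L_\zeta$ for a standard $\zeta\prec_{k+2}s$. Since $\beta\prec_ks$, we get $\zeta\prec_{k+1}\beta$, and so $L_\zeta\models\pi(p)$. This contradicts the choice of $s_0$. Hence $W$ witnesses $(\mathrm D)$.
\end{proof}

\begin{lemma}\label{start}
Suppose the honest player does not satisfy $(\mathrm D)$. If $\gamma$ is zero or a limit, then $(\ast_{0,\eta})$ holds. If $\gamma$ is a successor, then he satisfies $(\mathrm C_{0,\xi})$ for some $\xi<\eta$.
\end{lemma}
\begin{proof}
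We first show that $\aleph_\delta^\beta$ exists for all $\delta<\gamma$, and also for $\delta=\gamma$ if $\gamma$ is a limit. Let $\delta$ be the least counterexample.

If $\delta$ is a successor, apply Lemma~\ref{base}(2b) with $\delta$ in place of $\gamma$. It shows that the standard ordinals of $\N$ form a $\Sigma^0_{1+\delta}$ set. The nonstandard ones then witness $(\mathrm D)$, since $\delta<\gamma$.

If $\delta$ is a limit, every standard ordinal has a code in $L_\beta\cap V_{\omega+\delta}$. By overspill, all sufficiently small nonstandard ordinals have codes in the $V_{\omega+\delta}$ of $\N$. For $\epsilon<\delta$, equality between sets of rank below $\omega+\epsilon$ in the two models is defined by extensionality, with two quantifiers per rank. It thus has complexity below $\delta$, uniformly in $\epsilon$. Consider the ordinals of $\N$ whose $<_L$-least code in $V_{\omega+\delta}$ exists and is not a code of an ordinal in $\M$. They form a $\Sigma^0_\delta$ set, which contains no standard ordinal and all sufficiently small nonstandard ones. Again $(\mathrm D)$ holds.

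Now let $\gamma$ be zero or a limit. By overspill, $\aleph_\gamma^a=\aleph_\gamma^\beta$ for some nonstandard limit $a$. Since $L_\beta$ does not satisfy $\R^\gamma_\eta$, we have $(\ast_{0,\eta})$.

Finally let $\gamma=\delta+1$ and $\lambda=\aleph_\delta^\beta$. If $\aleph_\gamma^\beta$ exists, put $\kappa=\nu=\aleph_\gamma^\beta$. Otherwise put $\kappa=\beta$ and $\nu=\lambda+1$. Use the base of Lemma~\ref{base}(2), and let $b$ be the least free ordinal. By Lemma~\ref{free}(2), $\beta\le b\le\alpha_0$. In the first case $b=\beta$, by $(\star)$. In the second case, (L2) and Lemma~\ref{free}(2) show that no $L_c$ with $\beta\le c<b$ defines a new subset of $\lambda$. In both cases, therefore, $b=\kappa$ or $\aleph_\gamma^b=\kappa$. If $b=\kappa$ or $b$ is a successor, then (i) holds.

Otherwise, as $L_b$ does not satisfy $\R^\gamma_\eta$, there are $\xi<\eta$ and a $\Pi_1$ statement $\pi(\kappa,Q)$ true in $L_b$ such that no $\zeta<\kappa$ $\xi$-reflects $(\pi,Q)$. Choose $c$ with $\kappa<c<b$ and $Q\in L_c$, and choose $c'$ with $c\hookrightarrow c'$. By $(\star)$, $Q$ has a counterpart $Q'$, and $Q'\cap L_\kappa=Q$. A standard $\zeta$ which $\xi$-reflects $(\pi,Q')$ has $\aleph_\gamma^\zeta\le\kappa$, so it also $\xi$-reflects $(\pi,Q)$. By the choice of $Q$ and Lemma~\ref{basic}(2), there is no such $\zeta$.

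The levels which are pointwise definable from $L_\nu$ are cofinal in $\beta$, by $(\star)$ or (L2). So $\N$ has a nonstandard level $L_{b'}$ with this property, lying below every ordinal that $\xi$-reflects $(\pi,Q')$. If $d\hookrightarrow b'$, then $L_{b'}$ would embed into the wellfounded level $L_d$. So there is no such $d$, and (ii) holds.
\end{proof}

\subsection{The game}

Put $\xi_0=\eta$. Let $k_i=i-1$ if $\gamma$ is a successor, and $k_i=i$ otherwise. A play not decided by (R1) and (R2) is evaluated in rounds $i=1,2,\dots$, with the odd rounds belonging to I and the even rounds to II.

The owner of round $i$ \emph{passes} if, for some $\xi<\xi_{i-1}$, either he satisfies $(\mathrm C_{k_i,\xi})$, or $\xi=0$ and he satisfies $(\mathrm D)$. We then take the least integer coding such a $\xi$ together with witnessing parameters, and let $\xi_i$ be that $\xi$. The first player who does not pass loses.

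This defines $G$. To the plays decided by the preliminary rules, assign the sequence $(\eta,0)$ or $(\eta)$ according as I or II wins. Lemma~\ref{process} then shows that $G$ is a $(\Sigma^0_{\rho+2})_\eta$ game.

In the main situation, the honest player passes every round of his that is reached. For round $1$ this follows from Lemmas \ref{start} and \ref{step}. For later rounds it follows from Lemmas \ref{sound} and \ref{step}, as the cheater has just passed. So the honest player wins the evaluation.

\begin{proof}[Proof of Theorem~\ref{lowerthm}]
We may take $\alpha_0$ least. In an admissible level, a strategy is winning exactly when a suitable rank function exists. So $L_{\alpha_0}$ is pointwise definable by condensation. The same is then true of $L_\alpha$, where $\alpha$ is the next primitive recursively closed ordinal. Suppose no level below $\alpha$ satisfies $\R^\gamma_\eta$. Then $L_\alpha\models T_0$ by Lemma~\ref{star}.

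Let $\sigma\in L_{\alpha_0}$ be a winning strategy, and let the other player play $T=\mathrm{Th}(L_\alpha)$ against it. By (R1), $\sigma$ produces an $\omega$-model $\N$. Since $\sigma$ is recursive in $T$, so is the theory of $\N$. By Tarski's theorem $T\notin\N$, so $T$ is not the theory of a level of $\N$. Hence the wellfounded ordinals of $\N$ have order type $\beta\le\alpha$.

If $\N=L_\beta$ with $\beta<\alpha$, then $\sigma$ loses by (R2). If $\N=L_\alpha$, then by (R2) $\sigma$ is a strategy for I, and II has copied his moves. Then $T$ is recursive in $\sigma\in L_\alpha$, contrary to Tarski's theorem. So $\N$ is illfounded. Then $\beta$ is admissible, so $\beta\le\alpha_0$ and we are in the main situation. The preliminary rules do not award the play to $\sigma$, and it loses the evaluation. This is a contradiction.
\end{proof}

\section{Determinacy from Reflection}\label{upper}

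\begin{theorem}\label{upperthm}
Suppose $L_\theta$ is countable and satisfies $\R^\gamma_\eta$. In every $(\Sigma^0_{\rho+2})_\eta$ game, either $\I$ has a winning strategy in $L_\theta$, or $\II$ has one definable over $L_\theta$.
\end{theorem}

Fix $\theta$ and the game, and let $\kappa=\aleph_\gamma^\theta$.

\subsection{Unravelling}

Trees are nonempty and have no terminal nodes. We write $S_q$ for the tree of positions in $S$ comparable with $q$, and $[S]$ for the set of \emph{all} branches of $S$, whether or not they lie in $L_\theta$. A \emph{$J$-quasistrategy} in $S$ is a subtree which does not restrict the moves of $\bar J$. A strategy is \emph{amenable} if its restriction to each finite length is in $L_\theta$.

We need Martin's unravelling theorem with two refinements. The proof is in Appendix~\ref{app}.

\begin{lemma}\label{unravel}
There are a tree $\T\subseteq L_\kappa$ and a monotone, length-preserving map $\T\to\omega^{<\omega}$, both in $L_\theta$, with the following properties.
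\begin{enumerate}
\item The preimages of the sets $P_\xi$ are $\Sigma^0_3$, with a sequence of codes in $L_\theta$.
\item Every amenable strategy $\tilde\sigma$ in $\T$ induces a strategy $\sigma$ in $\omega^{<\omega}$ for the same player, each play of which is the image of a play of $\tilde\sigma$. If $\tilde\sigma$ is definable over $L_\theta$, so is $\sigma$. If $\tilde\sigma\in L_\theta$ is a strategy for $\I$, then $\sigma\in L_\theta$.
\item If $\gamma$ is a successor, then at each position of $\T$ where $\II$ is to move, her moves form an element of $L_\kappa$.
\end{enumerate}
\end{lemma}

From now on we play in $\T$, and $P_\xi$ denotes the preimage. Let $A_J$ be the set of plays won by $J$. Each $P_\xi$ is a countable union of $\Pi^0_2$ sets, its \emph{pieces}. Each piece has the form $\bigcap_jO_j$, where $O_j$ is open and is given by an upward closed set of positions which \emph{certify} it.

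All levels considered are assumed to contain the tree, the codes and the other parameters in use. For Borel $C$, the inclusion $[U]\subseteq C$ is equivalent to the wellfoundedness of a certain tree. In an admissible level it therefore holds exactly when it is certified by a rank function, and over $0$-closed levels it is $\Delta_1$. In a $0$-closed level we can also solve open games, and form non-losing quasistrategies for them.

\subsection{Valuations}

The following definitions isolate the property of Martin's ``local witnesses'' that the proof needs.

\begin{definition}
A \emph{$J$-scheme} on a tree $S$ consists of a $J$-quasistrategy $V$ in $S$, a set $D\subseteq V$, and for each $d\in D$ a $\bar J$-quasistrategy $R^d$ in $V_d$, called a \emph{region}, such that:
\begin{enumerate}[(S1)]
\item if $d\subsetneq d'$ are in $D$, then $d'\notin R^d$;
\item $[V]\subseteq A_J\cup\bigcup_{d\in D}[R^d]$.
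\end{enumerate}
\end{definition}

We say that a position $q$ is \emph{within} $R^d$ if $d\subseteq q\in R^d$. By (S1), a position is within at most one region. Only $\bar J$ can move out of a region.

\begin{definition}
A \emph{$k$-valuation} $v$ is given by a player $E$, its \emph{existential player}, and a $\Pi_k$ formula with parameters, read as ``$y$ is a witness for the tree $S$''. Put $v^\alpha(S)=E$ if $S$ has a witness in the sense of $L_\alpha$, and $v^\alpha(S)=\bar E$ otherwise. We require the following for trees and schemes in $L_\alpha$.
\begin{enumerate}[(V1)]
\item If $\alpha$ is $(k-1)$-closed and $S$ has an $E$-scheme whose regions are assigned witnesses by a function in $L_\alpha$, then $v^\alpha(S)=E$.
\item If $\alpha$ is $k$-closed and $S$ has an $\bar E$-scheme whose regions all have value $\bar E$, then $v^\alpha(S)=\bar E$.
\end{enumerate}
\end{definition}

Applying (V1) with a single region gives \emph{monotonicity}: if an $E$-quasistrategy in $S$ has value $E$, then so does $S$.

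\begin{lemma}\label{vzero}
Let $v_0$ have existential player $\I$, a witness for $S$ being a winning strategy for $\I$ in $S$ with a certifying rank function. Then $v_0$ is a $0$-valuation.
\end{lemma}
\begin{proof}
For (V1), let I play in $V$, following the given strategy for $R^d$ while the position is within $R^d$. By (S2) he wins.

For (V2), suppose that $\sigma$ is winning for I in $S$. For $d\in D\cap\sigma$, the tree $(\sigma\cap V)_d$ is not included in $R^d$, since I does not win $R^d$. Using (S1), we can build a branch of $\sigma\cap V$ which leaves every region that it enters. By (S2) this branch is in $A_\II$, a contradiction.
\end{proof}

\begin{lemma}\label{derive}
Let $v$ be a $k$-valuation with existential player $E$, and let $C\supseteq A_{\bar E}$ be Borel. Define $v^C$ to have existential player $\bar E$, a witness for $S$ being an $\bar E$-quasistrategy $U$ in $S$ with $[U]\subseteq C$ and $v(U)=\bar E$. Then $v^C$ is a $(k+1)$-valuation.
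\end{lemma}
\begin{proof}
Being a witness is $\Pi_{k+1}$.

For (V1), let $\alpha$ be $k$-closed, and take an $\bar E$-scheme $(V,(R^d)_d)$ with witnesses $U^d$. Obtain $U$ from $V$ by restricting $\bar E$ to $U^d$ while the position is within $R^d$. Then $[U]\subseteq A_{\bar E}\cup\bigcup_d[U^d]\subseteq C$. The trees $U^d$ with $d\in U$ are the regions of an $\bar E$-scheme on $U$. By (V2) for $v$, we have $v(U)=\bar E$. So $U$ is a witness for $S$.

For (V2), let $\alpha$ be $(k+1)$-closed, and take an $E$-scheme $(V,(R^d)_d)$ with $v^C(R^d)=E$ for all $d$. Suppose $U$ is a witness for $S$, and put $U'=U\cap V$. For $d\in D\cap U'$, consider the closed game on $U'_d$ in which $\bar E$ tries to stay in $R^d$. Let $\hat R^d$ be his non-losing quasistrategy if he wins it, and $\emptyset$ otherwise. If $\hat R^d$ is nonempty, it is an $\bar E$-quasistrategy in $R^d$ with $[\hat R^d]\subseteq C$. It is not a witness for $R^d$, so $v(\hat R^d)=E$.

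Let $E$ play in $U'$, forcing the play out of $R^d$ whenever the position is within $R^d$ but not in $\hat R^d$. This gives an $E$-scheme on $U$ whose regions are the nonempty trees $\hat R^d$. Their $v$-witnesses can be chosen in any $L_\zeta$ with $\zeta\prec_{k+1}\alpha$ that contains the scheme. By (V1) for $v$ we get $v(U)=E$, a contradiction.
\end{proof}

Call a tree $W$ \emph{stable} for a valuation if $W_q$ has the value of the non-existential player for every $q\in W$.

\begin{lemma}\label{stable}
Let $v$ be a $k$-valuation with existential player $E$. Suppose $\alpha$ is $(k-1)$-closed, $\zeta\prec_{k+1}\alpha$, $S\in L_\zeta$, and $v^\alpha(S)=\bar E$. Then $S$ has an $\bar E$-quasistrategy $W\in L_\alpha$ which is stable in $L_\alpha$.
\end{lemma}
\begin{proof}
The set $Y=\{q\in S:v^\alpha(S_q)=E\}$ and a choice of witnesses are definable over $L_\zeta$, so they are in $L_\alpha$. Let $W$ consist of the positions of $S$ with no initial segment in $Y$. By (V1), a position is in $Y$ if $E$ is to move and some successor is in $Y$, or if all its successors are in $Y$. So $W$ is an $\bar E$-quasistrategy.

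Suppose $q\in W$ and $v^\alpha(W_q)=E$. Then $W_q$ and the trees $S_y$, for the minimal $y\in Y$ extending $q$, are the regions of an $E$-scheme on $S_q$. By (V1) we get $q\in Y$, a contradiction.
\end{proof}

\subsection{Davis's lemma from reflection}

\begin{lemma}\label{build}
Let $u$ be a $k$-valuation with existential player $\bar K$, and let $s$ be $(k-1)$-closed. Let $B$ be a piece of $P_\xi$, where $w(\xi)=K$, and let $u^s(S)=K$. Assume that one of the following holds in $L_s$.
\begin{enumerate}[(a)]
\item $\xi=0$, and $S$ has a stable $K$-quasistrategy.
\item $\xi\geq1$, and for every piece $B'$ of a set $P_{\xi'}$ with $\xi'<\xi$ and $w(\xi')=\bar K$, every tree of value $K$ has a stable $K$-quasistrategy with no branch in $B'\cap A_{\bar K}$.
\end{enumerate}
Then $S$ has a $K$-scheme, definable over $L_s$, whose regions $R$ lie in $L_s$ and satisfy $[R]\cap B=\emptyset$ and $u^s(R)=K$.
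\end{lemma}
\begin{proof}
Write $B=\bigcap_jO_j$. In case (b), enumerate the relevant pieces as $B_0',B_1',\dots$. Player $K$ proceeds in stages, making $<_L$-least choices. Stage $j$ begins at a position $q$ with a current tree of value $K$; stage $0$ begins at $\emptyset$ with $S$.

He first passes to a stable $K$-quasistrategy $W^q$ in the current tree. In case (b), he chooses it to have no branch in $B'_j\cap A_{\bar K}$. In case (a), the current tree is already stable after stage $0$.

Consider the open game on $W^q$ in which $K$ tries to reach a proper extension of $q$ that certifies $O_j$. If $\bar K$ wins it, put $q$ into $D$ and let $R^q$ be the non-losing quasistrategy of $\bar K$. Then $[R^q]\cap B=\emptyset$, and $u^s(R^q)=K$ by monotonicity. While the position is within $R^q$, player $K$ moves freely in $W^q$. Once it is not, or at once if $q\notin D$, he forces a position $r\supsetneq q$ that certifies $O_j$. Stage $j+1$ begins at the first such $r$, with current tree $W^q_r$.

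This defines $V$, and (S1) is clear. A branch $x$ of $V$ which lies in no region passes through all stages, so $x\in B$. If $x$ were in $A_{\bar K}$, the least $\xi'$ with $x\in P_{\xi'}$ would satisfy $\xi'<\xi$ and $w(\xi')=\bar K$. This is impossible in case (a), and in case (b) it gives $x\in B_j'\cap A_{\bar K}$ for some $j$, which is also impossible. So (S2) holds.
\end{proof}

\begin{lemma}\label{davis}
Let $\alpha$ be $(k,\eta')$-reflecting, where $1\le\eta'\le\eta$. Let $v$ be a $k$-valuation with existential player $E$, and let $B$ be a piece of $P_\xi$, where $\xi<\eta'$ and $w(\xi)=E$. If $v^\alpha(S)=\bar E$, then $S$ has a stable $\bar E$-quasistrategy in $L_\alpha$ with no branch in $B\cap A_E$.
\end{lemma}
\begin{proof}
We use induction on $\eta'$, for all $k$, $\alpha$ and $v$ at once. Let $C$ be the complement of $B\cap A_E$, and put $u=v^C$. Since $\alpha$ is $(k+1)$-closed, Lemma~\ref{stable} makes it enough to show that $u^\alpha(S)=\bar E$.

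Suppose that $u^\alpha(S)=E$. This is a $\Pi_{k+2}$ statement. Reflect it to some $\zeta\prec_k\alpha$ as in Definition~\ref{defrefl}, with index $\xi$.
\begin{itemize}
\item If $\xi\geq1$, put $s=\zeta$. It is $(k+1,\xi)$-reflecting, so the induction hypothesis for $u$ gives condition (b) of Lemma~\ref{build}, with $K=E$.
\item If $\xi=0$, take $s$ with $\zeta\prec_{k+2}s\prec_k\alpha$. Then $s$ is $k$-closed and $u^s(S)=E$. Lemma~\ref{stable} for $u$ gives condition (a).
\end{itemize}
In both cases we obtain an $E$-scheme on $S$, definable over $L_s$, whose regions $R$ satisfy $[R]\subseteq C$ and $u^s(R)=E$. Such an $R$ is not a $u$-witness for itself, so $v^s(R)=E$. As $s\prec_k\alpha$, the $v$-witnesses in $L_s$ remain witnesses in $L_\alpha$. The scheme and a choice of witnesses belong to $L_\alpha$. By (V1), $v^\alpha(S)=E$, a contradiction.
\end{proof}

\subsection{The successor case}

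Suppose $\gamma$ is a successor. By Lemma~\ref{unravel}(3) and the regularity of $\kappa$ in $L_\theta$, every strategy for I in a subtree of $\T$ which belongs to $L_\theta$ belongs to $L_\kappa$. If it is winning, so does a certifying rank function. Hence $v_0$ is $\Delta_0$ in the parameter $L_\kappa$. This is what saves a quantifier.

\begin{lemma}\label{davissucc}
Let $B$ be a piece of $P_\xi$, where $w(\xi)=\I$. If $\I$ has no winning strategy in $L_\theta$ for a subtree $S\in L_\theta$ of $\T$, then $S$ has a $\II$-quasistrategy in $L_\theta$ which is stable for $v_0$ and has no branch in $B\cap A_\I$.
\end{lemma}
\begin{proof}
Let $C$ be the complement of $B\cap A_\I$. By a \emph{witness} we now mean a $\II$-quasistrategy $U$ with $v_0(U)=\II$, together with a rank function certifying $[U]\subseteq C$. This notion is $\Delta_0$. It suffices to find a witness for $S$ in $L_\theta$. The proof of Lemma~\ref{stable} then makes it stable, since the sets used there are definable over $(L_\kappa,U)$.

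Suppose there is no witness. Let $Q\subseteq L_\kappa$ code $S$, the Borel codes, and the function giving II's set of moves at each of her positions in $S$. Let $\pi(\kappa,Q)$ be the $\Pi_1$ statement that $Q$ codes such data, with the function total and $L_\kappa$-valued, and that the tree has no witness. Take $\zeta<\kappa$ which $\xi$-reflects $(\pi,Q)$, and put $\bar\kappa=\aleph_\gamma^\zeta$ and $\bar S=S\cap L_{\bar\kappa}$.

Then $\bar S$ is a $\I$-quasistrategy in $S$, and has no witness in $L_\zeta$. As before, the strategies for I in subtrees of $\bar S$ that lie in $L_\zeta$ lie in $L_{\bar\kappa}$. We show that I has a winning strategy in $\bar S$ which is definable over $L_\zeta$. It is then a winning strategy in $S$ that lies in $L_\theta$, a contradiction.

\emph{Case $\xi\geq1$.} On subtrees of $\bar S$, in levels up to $L_\zeta$, the valuation $v_0$ is $\Delta_0$ and has all its witnesses in $L_{\bar\kappa}$. So the proof of Lemma~\ref{derive} shows that $u=v_0^C$, with witnesses as above, is a $0$-valuation. We have $u^\zeta(\bar S)=\I$, and $\zeta$ is $(0,\xi)$-reflecting. Lemma~\ref{davis} for $u$ gives condition (b) of Lemma~\ref{build}. We obtain a $\I$-scheme on $\bar S$, definable over $L_\zeta$, whose regions $R$ satisfy $[R]\subseteq C$ and $u^\zeta(R)=\I$. So I wins each region by a strategy in $L_\zeta$. Combine these strategies as in Lemma~\ref{vzero}.

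\emph{Case $\xi=0$.} This is essentially the case treated by Hachtman \cite{Ha}. Here $\zeta$ is admissible and $B=\bigcap_jO_j\subseteq A_\I$. Let $Y$ be the set of $q$ such that $\bar S_q$ has a witness in $L_\zeta$. It is $\Sigma_1$ over $L_\zeta$, and $\emptyset\notin Y$. Fix $q\notin Y$ and $j<\omega$. Stop the game $\bar S_q$ at the first proper extension of $q$ that certifies $O_j$. Call a strategy for I in the stopped game \emph{good} if it lies in $L_{\bar\kappa}$ and all its infinite plays are in $A_\I$.

We claim that some good strategy reaches no position in $Y$ beyond $q$. Otherwise, $\Sigma_1$--\textsc{Collection} gives a set $Y_0\subseteq Y$ in $L_\zeta$, with a choice of witnesses, which is reached by every good strategy. Define a $\II$-quasistrategy $U\in L_\zeta$ in $\bar S_q$ as follows. Until $Y_0$ is reached, II keeps to positions from which I has no good strategy avoiding $Y_0$. Once it is reached, she follows the chosen witness.

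A play in $U$ which never reaches $Y_0$ is never stopped, so $[U]\cap B=\emptyset$. A winning strategy for I in $U$ could not reach $Y_0$. Extended by good strategies where II leaves $U$, it would therefore be a good strategy avoiding $Y_0$. So there is none, and $U$ yields a witness for $\bar S_q$. This contradicts $q\notin Y$ and proves the claim.

Let I follow the least strategies given by the claim, for $j=0,1,2,\dots$ in turn. If one of them is never stopped, the play is in $A_\I$. Otherwise it is in $B\subseteq A_\I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upperthm}]
If I has a winning strategy for $\T$ in $L_\theta$, apply Lemma~\ref{unravel}(2). Otherwise enumerate as $B_0,B_1,\dots$ the pieces of the sets $P_\xi$ with $w(\xi)=\I$. They cover $A_\I$. We define trees $U_i\in L_\theta$ with $v_0^\theta(U_i)=\II$, starting from $U_0=\T$.

Given $U_i$, let $W$ be the $<_L$-least stable $\II$-quasistrategy in $U_i$ with no branch in $B_i\cap A_\I$. It exists by Lemma~\ref{davis} if $\gamma$ is zero or a limit, and by Lemma~\ref{davissucc} otherwise. Obtain $U_{i+1}$ from $W$ by keeping only the least move of II at each of her positions of length $i$. By stability, $v_0^\theta(U_{i+1})=\II$.

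All later trees agree with $U_{i+1}$ up to length $i+1$. So $\bigcap_iU_i$ is an amenable strategy for II, definable over $L_\theta$, with no branch in $A_\I$. Apply Lemma~\ref{unravel}(2).
\end{proof}

\section{Consequences}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{upperthm} shows that (2) implies (1), with strategies in $L_{\theta+1}$. Conversely, if $G$ is determined, Shoenfield absoluteness gives a winning strategy in $L$, and Theorem~\ref{lowerthm} applies.

Let $\theta=\theta_\eta^\gamma$. Every real in $L_\theta$ lies in an admissible level that has a larger admissible below $\theta$. This follows from (L1) if $\gamma\geq1$, and from Lemma~\ref{basic}(1) if $\gamma=0$. By Theorem~\ref{lowerthm} and the minimality of $\theta$, the game $G$ has no winning strategy in $L_\theta$.

The arguments can be carried out in $\PCA$. That theory proves Shoenfield absoluteness \cite[VII.4]{Si}, and provides the next admissible level and the wellfounded part of a countable model. Our inductions concern countable models equipped with satisfaction relations, and plays are lifted in Appendix~\ref{app} by arithmetical transfinite recursion.
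\end{proof}

\begin{proof}[Proof of Corollary~\ref{bounds}]
(1) The theory proves that $L$ satisfies $\Sigma_m$--\textsc{Separation} and that $\aleph_\gamma$ exists in $L$ (see \cite[Lemma 4.1]{AK} for $\gamma\geq1$). So the $\Sigma_m$-stable ordinals are unbounded. The proof of Lemma~\ref{basic}(3), with $L$ in place of $L_\alpha$, gives a level satisfying $\R^\gamma_n$, and condensation gives a countable one. Apply Theorem~\ref{main}.

(2) Suppose $\alpha$ is $(0,j)$-reflecting, $1\le j<\omega$, and $\aleph_\gamma^\alpha$ exists. Applying Definition~\ref{defrefl} $j$ times gives $\aleph_\gamma^\alpha<\zeta\prec_{j+1}s<\alpha$, so $\zeta$ is $\Sigma_{j+1}$-admissible. If $\gamma$ is zero or a limit, apply this to $\theta^\gamma_n$ with $j=n$. If $\gamma$ is a successor, there is a $(0,n-1)$-reflecting ordinal below $\theta_n^\gamma$ whose level has an $\aleph_\gamma$. It is admissible, and if $n\geq2$ we apply the above to it.

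In each case we find $\mu<\theta^\gamma_n$ with $L_\mu\models\KP^\gamma_m$. The reals of $L_\mu$ form a $\beta$-model, and they include no winning strategy for $G$.
\end{proof}

\begin{corollary}\label{strict}
If $1\le\eta<\eta'<\ck$, then $\theta^\gamma_\eta<\theta^\gamma_{\eta'}$. Hence there is a $\beta$-model of $(\Sigma^0_{1+\gamma+2})_\eta\Det$ in which $(\Sigma^0_{1+\gamma+2})_{\eta'}\Det$ fails.
\end{corollary}
\begin{proof}
By induction on $\xi\geq1$, every $(k+1,\xi)$-reflecting ordinal is $(k,\xi)$-reflecting. So in either case of the definition of $\R^\gamma_{\eta'}$, there is a $(0,\eta)$-reflecting $\zeta<\theta^\gamma_{\eta'}$ such that $\aleph_\gamma^\zeta$ exists. This level satisfies $\R^\gamma_\eta$; for successor $\gamma$, use Definition~\ref{defrefl} and Lemma~\ref{basic}(2). The reals of $L_{\theta^\gamma_{\eta'}}$ form the required model.
\end{proof}

\begin{remark}
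All the proofs relativize to a real $z$, with $L[z]$ in place of $L$. Thus, for arbitrary countable $\gamma$ and $\eta\geq1$, boldface $(\mathbf\Sigma^0_{1+\gamma+2})_\eta$ determinacy holds if and only if, for every real $z$ computing $\gamma$ and $\eta$, some countable level of $L[z]$ satisfies $\R^\gamma_\eta$.
\end{remark}

\appendix
\section{Appendix: Proof of the unravelling lemma}\label{app}

The construction is Martin's (see \cite[\S20]{Ke}). We make two changes. Player II is allowed only the canonical quasistrategy, and the lifting property is checked for plays and strategies outside $L_\theta$. For $\gamma=0$ there is nothing to prove.

\paragraph{One step.} Let $T$ be a tree, $F\subseteq[T]$ a closed set, and $\ell$ an even number. Assume that $T_p\in L_\kappa$ for every $p\in T$ of length $\ell$. The new tree agrees with $T$ up to length $\ell$. At $p$, Player I plays $(a,\Sigma)$, where $\Sigma\in L_\kappa$ is a $\I$-quasistrategy in $T_{pa}$. Player II has two kinds of reply.
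\begin{itemize}
\item She may play $(b,r)$, where $r\in\Sigma$ extends $pab$ and certifies the complement of $F$. The game continues in $T_r$.
\item She may play $(b,\ast)$, provided she can keep the play in $F$ in the tree $\Sigma_{pab}$. The game continues in her non-losing quasistrategy $\Sigma^\ast$ for doing so.
\end{itemize}
The preimage of $F$ is clopen.

A strategy for I in the new tree is translated as follows. After $pab$, he acts as if II had played $(b,\ast)$, as long as this is legal and the position stays in $\Sigma^\ast$. Otherwise he forces, inside $\Sigma$, a position $r$ certifying the complement of $F$. From then on he acts as if she had played $(b,r)$.

Given a strategy for II and a position $pa$, let $Z$ be the set of $r$ such that she replies $(b,r)$ to some $(a,\Sigma)$. By amenability and (L1), $Z\in L_\kappa$. If I can avoid $Z$, let $\Sigma$ be his non-losing quasistrategy for doing so. Her reply to $(a,\Sigma)$ must have the form $(b,\ast)$, and she follows it as long as the position stays in $\Sigma$. If it leaves $\Sigma$, or if I cannot avoid $Z$, she forces a position $r\in Z$. From then on she acts as if I had played the least $\Sigma$ to which she replies $(b,r)$.

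The open games used here have rank functions in $L_\kappa$, so the forcing strategies succeed against arbitrary plays. Thus every play of a translated strategy lifts to a play of the original one, arithmetically in the data. The translation up to length $n$ is uniformly definable from the original strategy up to length $n$, and is the identity for $n\le\ell$.

\paragraph{The iteration.} List as $F_0,F_1,\dots$ the sets of the classes $\Pi^0_{1+\epsilon}$, $\epsilon<\gamma$, that occur in the codes of the $P_\xi$. Say $F_i$ has class $\Pi^0_{1+\epsilon_i}$. Treat the indices in the lexicographic order of $(\epsilon_i,i)$, applying the step above to the preimage of $F_i$ with $\ell=2i$. This preimage is closed, because the sets of lower class have already been made clopen. The positions of a given length are affected by only finitely many steps, so we may take limits at limit stages. In the final tree $\T$, the $\Sigma^0_{1+\gamma}$ constituents are open. This gives (1).

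Call the steps with $\epsilon_i=\epsilon$ \emph{phase} $\epsilon$, and compute cardinals in $L_\theta$. By induction, the tree $T^\epsilon$ at the start of phase $\epsilon$ is a subset of $L_{\aleph_\epsilon}$. Indeed, within the phase the lengths $\ell$ increase, so each tree $T_p$ used is, above $p$, a copy of part of $T^\epsilon$. Hence $T_p$ and its subtrees in $L_\theta$ belong to $L_{\aleph_{\epsilon+1}}\subseteq L_\kappa$. It follows that $\T$ is a definable subset of $L_\kappa$. If $\gamma=\delta+1$, the moves of II in the last phase are given by moves and positions of $T^\delta$. This gives (3).

Finally, an amenable strategy in $\T$ induces amenable strategies in all the intermediate trees, since each finite restriction passes through only finitely many nontrivial steps. A play of the strategy induced in $\omega^{<\omega}$ is lifted by recursion along the iteration. At limit stages each of its initial segments has stabilized. This construction is definable over $L_\theta$. For a strategy of I in $L_\theta$, all the finite restrictions involved lie in $L_\kappa$, so the induced strategy is in $L_\theta$. This gives (2). \qed

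\end{document}
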